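\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}

\title{A short proof of the classification of constrained knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we reprove Ye's classification of constrained knots in lens spaces by classical methods. The knots are distinguished by a single Fox derivative, whose terms cannot cancel for a parity reason. The exceptional equivalences come from turning over a rational tangle. Neither Floer homology nor Waldhausen's theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}

Constrained knots are $(1,1)$ knots in lens spaces, introduced by Ye \cite{Ye} as a common generalization of 2-bridge knots and simple knots. Start with a Heegaard diagram $(T^2,\al,\be_0)$ of a lens space in which both curves are straight. Choose two basepoints $z,w$ and an essential simple closed curve $\be$ in the annulus $T^2-\be_0$. The knot with the doubly-pointed diagram $(T^2,\al,\be,z,w)$ is a \textbf{constrained knot}. Such knots are denoted by $C(p,q,l,u,v)$, where $(p,q)$ describes the lens space, $l$ the positions of the basepoints, and $(u,v)$ the winding of $\be$ around them; see Section \ref{s3}.

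As in \cite{Ye}, 3-manifolds are oriented and knots are not. Two knots are \textbf{equivalent} if an orientation-preserving diffeomorphism of the ambient manifolds carries one to the other. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.2]{Ye}}]\label{main}
For $i=1,2$, let $K_i=C(p_i,q_i,l_i,u_i,v_i)$, where
\[p_i>1,\quad 1\le q_i<p_i,\quad 2\le l_i\le p_i,\quad u_i>2v_i>0,\]
$u_i$ is odd, and $\gcd(p_i,q_i)=\gcd(u_i,v_i)=1$. Suppose the two tuples of parameters are different. Then $K_1$ and $K_2$ are equivalent if and only if
\[p_1=p_2=p,\quad q_1q_2\equiv1\pmod p,\quad l_1=l_2\in\{2,p\},\quad (u_1,v_1)=(u_2,v_2).\]
\end{theorem}

The only earlier proof we know is the original one. For the necessary part, it computes knot Floer homology by comparison with 2-bridge knots \cite[Section 4]{Ye}. For the sufficient part, it builds isomorphisms of knot groups by inductions on continued fractions and case analyses of the relators, one for $l=2$ and one for $l=p$. It then follows the peripheral subgroups and applies Waldhausen's theorem on Haken manifolds \cite[Section 6]{Ye}.

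We replace the whole of the second argument by a geometric observation. Call the union of the cores of the two Heegaard solid tori the \textbf{Hopf link} of the lens space. When $l\in\{2,p\}$, the knot is obtained from the Hopf link by inserting a rational tangle that does not depend on $q$ (Proposition \ref{hopf}). The classical diffeomorphism $L(p,q)\to L(p,q^{-1})$ exchanges the two cores and turns this tangle over. A rational tangle is unchanged when turned over, as observed by Conway \cite{Conway}, and the sufficient part follows. Inserting a rational tangle near an unknotting tunnel is a familiar operation in $S^3$; compare the cabling construction of Cho and McCullough \cite{CM}.

For the necessary part we keep Ye's plan, which is to count the points of $\al\cap\be$ in each spin$^c$ structure and then compare two arithmetic progressions. We show that the counts are invariants because no cancellation occurs in the Turaev torsion (Proposition \ref{count}). This fact is implicit in the Floer calculation of \cite{Ye}, but here it comes from a direct parity argument. The linking form and a short count finish the comparison.

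Apart from elementary topology, we use two classical results, both of which are also used in \cite{Ye}: the classification of lens spaces and the invariance of torsion. From \cite{Ye} itself we need only the definition of the knots.

\medskip
\textit{Organization.}\quad Section \ref{s2} fixes conventions and recalls torsion and rational tangles. Section \ref{s3} defines $C(p,q,l,u,v)$ and sets up coordinates. The necessary part of Theorem \ref{main} is proved in Section \ref{s4}, and the sufficient part in Section \ref{s5}.

\section{Preliminaries}\label{s2}

Corners are smoothed without mention. The exterior of a knot $K$ is denoted by $E(K)$, and homology has integer coefficients. A properly embedded arc in a ball is \textbf{unknotted} if it is parallel to an arc in the boundary. Such an arc is determined up to isotopy by its endpoints.

Let $(T^2,\al,\be,z,w)$ be a doubly-pointed diagram with solid tori $V_\al,V_\be$, and let $F_\al\subset V_\al$ and $F_\be\subset V_\be$ be disks bounded by $\al$ and $\be$. Cutting the solid tori along these disks gives two balls. The knot of the diagram is the union of two unknotted arcs from $z$ to $w$, one in each ball.

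\begin{theorem}[\cite{Reidemeister,Brody}]\label{lens}
There is an orientation-preserving diffeomorphism $L(p_1,q_1)\to L(p_2,q_2)$ if and only if $p_1=p_2$ and $q_1\equiv q_2^{\pm1}\pmod{p_1}$.
\end{theorem}

\subsection{Turaev torsion}

Let $X$ be a finite connected CW complex and write $H=H_1(X)$ multiplicatively. The total ring of fractions $Q(H)$ of $\Z[H]$ is a finite product of fields. The Reidemeister torsions of $X$ over these fields, taken to be zero when the chain complex is not acyclic, form the \textbf{Turaev torsion} $\tau(X)\in Q(H)/\pm H$.

\begin{theorem}[{\cite[Chapters I and II]{Turaev}; see also \cite{Massuyeau}}]\label{torsion}
The torsion $\tau$ is preserved by simple homotopy equivalences, and in particular by diffeomorphisms of compact 3-manifolds. If $X$ is the 2-complex of a presentation $\langle s,t\mid\omega\rangle$ and $t$ has infinite order in $H$, then $(t-1)\tau(X)$ is the image of the Fox derivative $\partial\omega/\partial s$ in $\Z[H]/\pm H$.
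\end{theorem}

The formula is immediate from the definition of torsion, since $t-1$ is invertible in $Q(H)$.

\subsection{Rational tangles}

A pair $R$ of disjoint properly embedded arcs in a ball $B$ is a \textbf{rational tangle} if some disk $F$ splits $B$ into two balls, each containing one of the arcs as an unknotted arc. The next lemma is standard \cite{Conway}. We include the usual proof; compare \cite[Section 2.2]{FM}.

\begin{lemma}\label{flip}
Let $R\subset B$ be a rational tangle. Let $\sigma$ be an orientation-preserving involution of $B$ that permutes the four endpoints of $R$ and fixes none of them. Then $\sigma(R)$ is isotopic to $R$ in $B$ relative to the endpoints.
\end{lemma}

\begin{proof}
The quotient $\partial B/\sigma$ is a sphere with two branch points and two other marked points, so $\sigma$ is unique up to conjugacy on $(\partial B,\partial R)$. Thus we may identify $\partial B$ with the pillowcase $(\R^2/2\Z^2)/\pm1$, the endpoints with the image of $\Z^2$, and $\sigma$ with the translation by $(1,0)$. In the four-punctured sphere, $\partial F$ is isotopic to the image of a straight line, and its isotopy class is determined by the slope. Translations preserve slopes, so $\sigma(\partial F)$ is isotopic to $\partial F$. Up to isotopy, the curve $\partial F$ determines the disk $F$, and $F$ determines the two unknotted arcs.
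\end{proof}

\section{Parameterization and coordinates}\label{s3}

Let $(p,q,l,u,v)$ be in the range of Theorem \ref{main}, and let $qq'\equiv1\pmod p$. We recall the diagram of $C(p,q,l,u,v)\subset L(p,q')$ from \cite[Section 3]{Ye}.

Let $\al$ and $\be_0$ be the curves of slopes $0$ and $p/q'$ through the origin of $T^2=\R^2/\Z^2$. Cutting $T^2$ along $\be_0$ gives an annulus $A$, which $\al$ divides into rectangles $D_1,\dots,D_p$, numbered upwards. For $j\in\Z/p\Z$, let $e_j$ be the top edge of $D_j$. Mark $u$ points on $e_0$ and cut $A$ along $e_0$ to get a square. In this square draw the following disjoint arcs.
\begin{enumerate}[(i)]
\item Join the leftmost $2v$ bottom points by $v$ nested \textbf{rainbows}, which stay in $D_1$ and turn around a basepoint $z\in D_1$.
\item Join the rightmost $2v$ top points by $v$ nested rainbows, which descend to $D_l$ and turn around a basepoint $w\in D_l$.
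\item Join the other bottom points to the other top points by $u-2v$ ascending \textbf{stripes}.
\end{enumerate}
These arcs form the closed curve $\be$, and $C(p,q,l,u,v)$ is the knot with diagram $(T^2,\al,\be,z,w)$. By construction,
\begin{equation}\label{points}
|e_j\cap\be|=\begin{cases}u-2v&1\le j\le l-1,\\ u&l\le j\le p.\end{cases}
\end{equation}

Let $\delta$ be the union of two horizontal segments, one from $z$ to the left side of $A$ and one from $w$ to the right side. Each segment crosses the $v$ rainbows around its basepoint once each, and is otherwise disjoint from $\al\cup\be$.

\begin{lemma}\label{separate}
The curve $\be$ is a core of $A$ and separates $z$ from $w$ in $A$.
\end{lemma}

\begin{proof}
It is a core because it crosses $e_0$ an odd number of times. The two segments of $\delta$ cross $\be$ equally often and end on opposite sides of it, so they start on opposite sides.
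\end{proof}

Next we choose coordinates in which the picture in $A$ does not involve $q$. The orientation-preserving affine map $(x_0,y_0)\mapsto(x,y)=(px_0-q'y_0-\frac12,\,y_0)$ identifies $T^2$ with $\R^2/\Lambda_q$, where
\[\Lambda_q=\{(i,j)\in\Z^2\mid qi+j\equiv0\pmod p\}.\]
Now $\al=\{y\in\Z\}$, $\be_0=\{x\in\frac12+\Z\}$, and
\[A=[-\tfrac12,\tfrac12]\times\R/p\Z,\qquad e_j=[-\tfrac12,\tfrac12]\times\{j\}.\]

Regard $S^3$ as the join of two circles. Its points are $(x,y,r)\in(\R/p\Z)^2\times[-2,2]$, where $x$ is forgotten at $r=-2$ and $y$ is forgotten at $r=2$. The group $\Lambda_q/p\Z^2$ acts by translating $(x,y)$. It is generated by $(1,-q)$, so each nontrivial element shifts both $x$ and $y$ by integers that are nonzero modulo $p$. In particular, the action is free. The quotient $Y_q$ is the union of the solid tori
\[V_\al=\{r\le1\}\quad\text{and}\quad V_\be=\{r\ge1\},\]
whose meridians on $T^2=\{r=1\}$ are $\al$ and $\be_0$. Hence $Y_q$ is the lens space $L(p,q')$ containing the knot. Its orientation comes from an orientation of $S^3$ that does not depend on $q$.

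The cores $a=\{r=-2\}$ and $b=\{r=2\}$ are parameterized by $y\in\R/\Z$ and $x\in\R/\Z$, respectively, and $[a]$ generates $H_1(Y_q)\cong\Z/p\Z$. A loop on $T^2$ in the class $(i,j)\in\Lambda_q$ is homologous to $j[a]$ in $V_\al$ and to $i[b]$ in $V_\be$.

\begin{lemma}\label{linking}
If an orientation-preserving diffeomorphism $Y_{q_1}\to Y_{q_2}$ sends $[a]$ to $\pm[a]$, then $q_1\equiv q_2\pmod p$.
\end{lemma}

\begin{proof}
In $Y_q$, the class $(1,-q)$ gives $[b]=-q[a]$. The curve $\be_0$ is homologous to $p[a]$ in $V_\al$ and bounds a disk in $V_\be$ meeting $b$ once. So the linking form satisfies $\lk([a],[b])=\eta/p\in\mathbb{Q}/\Z$, with a sign $\eta$ independent of $q$. Therefore $\lk([a],[a])=-\eta q'/p$. This number is preserved by the diffeomorphism, and it determines $q$ modulo $p$.
\end{proof}

\section{Torsion of constrained knots}\label{s4}

Let $K=C(p,q,l,u,v)\subset Y=Y_q$. Write $H=H_1(E(K))$ multiplicatively and let $t\in H$ be the class of a meridian. Since $H$ is infinite and $H/\langle t\rangle=H_1(Y)$ is finite, $t$ has infinite order.

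A ball minus a neighborhood of an unknotted arc is a thickened annulus whose core is a meridian of the arc. Applied in $V_\al$, this shows that $E(K)\cap V_\al$ is a genus two handlebody. Its fundamental group is freely generated by a meridian $t$ missing $F_\al$ and a loop $s$ crossing $F_\al$ once upwards. Applied in $V_\be$, it shows that $E(K)$ is this handlebody with a 2-handle attached along $\be$. Thus $E(K)$ is simple homotopy equivalent to the complex of $\langle s,t\mid\omega\rangle$, where $\omega$ is read along $\be$.

The letters $s^{\pm1}$ of $\omega$ correspond to the points of $\al\cap\be$. So Theorem \ref{torsion} gives, up to $\pm H$,
\begin{equation}\label{fox}
(t-1)\tau(E(K))=\frac{\partial\omega}{\partial s}=\sum_{\xi\in\al\cap\be}\epsilon(\xi)h(\xi)\in\Z[H].
\end{equation}
Here $\epsilon(\xi)$ is $1$ or $-1$ according as $\be$ runs up or down at $\xi$. The element $h(\xi)\in H$ records which lift of $F_\al$ is crossed at $\xi$ by a fixed lift of $\be$ to the maximal abelian cover. Hence $h(\xi')h(\xi)^{-1}$ is the class of any loop that goes from $\xi$ to $\xi'$ along $\be$ and returns along $\al$.

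For $c\in H_1(Y)$, let $n_K(c)$ be the sum of the absolute values of the coefficients of (\ref{fox}) at the elements of $H$ lying over $c$. Reversing the meridian only multiplies $t-1$ by $-t^{-1}$. So by Theorem \ref{torsion}, the function $n_K$ is an invariant of $K$ up to translation in $H_1(Y)$.

\begin{proposition}\label{count}
After a translation, $n_K(j[a])=|e_j\cap\be|$ for all $j\in\Z/p\Z$.
\end{proposition}

\begin{proof}
Let $\xi\in e_j\cap\be$ and $\xi'\in e_{j'}\cap\be$, and let $\gamma$ be a loop that goes from $\xi$ to $\xi'$ along $\be$ and returns along $\al$. As $\be$ stays in $A$ and $\al$ is horizontal, the total change of $y$ along $\gamma$ is $j'-j$ modulo $p$. So $\gamma$ represents $(j'-j)[a]$ in $H_1(Y)$. After a translation, the terms of (\ref{fox}) lying over $j[a]$ are therefore those with $\xi\in e_j$.

It remains to show that no two terms cancel. Suppose $h(\xi)=h(\xi')$. Then $j=j'$, and we let $\gamma$ return along $e_j$. Now $\gamma$ lies in $A-\{z,w\}$ and is null-homologous in $E(K)$. By Lemma \ref{separate}, the group $H_1(A-\{z,w\})$ is generated by $\be$ and small circles $m_z,m_w$ around the basepoints. With suitable orientations, their images in $H$ are $1,t,t$. Since $t$ has infinite order, $[\gamma]$ is an integer combination of $[\be]$ and $[m_z]-[m_w]$. Both classes have even intersection number with $\delta$, so $\gamma$ crosses $\delta$ an even number of times.

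All these crossings are on the part of $\gamma$ in $\be$. Between consecutive points of $\al\cap\be$, the curve $\be$ either passes through a rectangle and misses $\delta$, or turns back and crosses $\delta$ once. Hence $\be$ turns back an even number of times between $\xi$ and $\xi'$, and $\epsilon(\xi)=\epsilon(\xi')$.
\end{proof}

\begin{proof}[Proof of the necessary part of Theorem \ref{main}]
Let $f$ be an equivalence from $K_1$ to $K_2$. By Theorem \ref{lens}, we have $p_1=p_2=p$ and $q_1\equiv q_2^{\pm1}\pmod p$. By Proposition \ref{count} and (\ref{points}), the function $n_{K_i}$ has maximum $u_i$ and minimum $u_i-2v_i$, and the minimum is attained exactly $l_i-1$ times. Hence $(l_1,u_1,v_1)=(l_2,u_2,v_2)=(l,u,v)$. The two tuples are different, so $q_1\ne q_2$ and thus $q_1q_2\equiv1\pmod p$.

Let $a_i$ be the core $a$ in $Y_{q_i}$. The set $S_i$ where $n_{K_i}$ is minimal is an arithmetic progression with $l-1$ terms and difference $[a_i]$. Since $S_2$ is a translate of $f_*(S_1)$, it is also a progression with difference $f_*[a_1]$. If $l\notin\{2,p\}$, then Lemma \ref{progression} below gives $f_*[a_1]=\pm[a_2]$. By Lemma \ref{linking}, this contradicts $q_1\ne q_2$.
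\end{proof}

\begin{lemma}\label{progression}
Let $g$ and $d$ be generators of $\Z/p\Z$. Suppose a subset $S$ with $n$ elements, where $2\le n\le p-2$, is an arithmetic progression both with difference $g$ and with difference $d$. Then $d=\pm g$.
\end{lemma}

\begin{proof}
The complement of $S$ satisfies the same hypothesis, so assume $n\le p/2$. After an affine automorphism of $\Z/p\Z$, and changing the sign of $d$ if necessary, we have $g=1$, $S=\{1,\dots,n\}$ and $1\le d\le p/2$. Since $n+d\le p$, the set $S\cap(S+d)$ has $\max\{n-d,0\}$ elements. As $S$ is a progression with difference $d$, this number is at least $n-1>0$. Hence $d=1$.
\end{proof}

\section{Classification}\label{s5}

In this section, we prove the sufficient part of Theorem \ref{main} with the involution
\[\sigma\colon S^3\to S^3,\qquad\sigma(x,y,r)=(y,x,-r).\]
It preserves the orientation. Exchanging the coordinates takes $\Lambda_q$ to $\Lambda_{q'}$, so $\sigma$ descends to an orientation-preserving diffeomorphism $\bar\sigma\colon Y_q\to Y_{q'}$. This map sends $a$ to $b$ and $b$ to $a$.

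Consider the dumbbell $B=B_\al\cup B_0\cup B_\be\subset S^3$, where
\begin{align*}
B_\be&=\{|x|\le\tfrac13,\ r\ge1\},\\
B_0&=\{|x|\le\tfrac13,\ |y|\le\tfrac13,\ |r|\le1\},\\
B_\al&=\{|y|\le\tfrac13,\ r\le-1\}.
\end{align*}
It consists of two thickened disks joined by a box, so it is a ball, and $\sigma(B)=B$. A nontrivial element of $\Lambda_q/p\Z^2$ preserves $r$ and shifts both $x$ and $y$ by nonzero integers modulo $p$, so it moves $B$ off itself. Thus the same ball $B$ embeds in every $Y_q$, and $\bar\sigma$ restricts to $\sigma$ on it.

The Hopf link $a\cup b$ meets $\partial B$ in the two points $y=\pm\frac13$ of $a$ and the two points $x=\pm\frac13$ of $b$. The involution $\sigma$ exchanges these pairs. Let $O_q$ be the part of $a\cup b$ outside the interior of $B$ in $Y_q$. It consists of the arc $\frac13\le y\le\frac23$ of $a$ and the arc $\frac13\le x\le\frac23$ of $b$, and $\bar\sigma(O_q)=O_{q'}$.

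\begin{proposition}\label{hopf}
Fix $(p,l,u,v)$ with $l\in\{2,p\}$. There is a rational tangle $R\subset B$, independent of $q$, such that $C(p,q,l,u,v)$ is equivalent to $O_q\cup R\subset Y_q$ for every $q$.
\end{proposition}

\begin{proof}
The condition on $l$ says that $z$ and $w$ lie in adjacent rectangles of $A$. They are separated by $e_0$ if $l=p$ and by $e_1$ if $l=2$. Translate the diagram vertically so that this edge is at $y=0$. After an isotopy in $A$ preserving each $e_j$, the basepoints are $(0,\pm\frac14)$ and $\be$ lies in $\{|x|<\frac13\}$. These changes, like the following construction of $R$, do not involve $q$.

Now $\be$ lies on the side of the solid cylinder $B_\be$. By Lemma \ref{separate}, it bounds a disk $F_\be$ that splits $B_\be$ into two balls, each containing one basepoint and one end disk $\{x=\pm\frac13\}$. In each ball, join the basepoint to the center of the end disk by an unknotted arc. This gives a rational tangle $R_0\subset B_\be$. Let $R$ be the union of $R_0$ and the two straight \textbf{tails} in $\{x=0\}$ that run from the basepoints $(y,r)=(\pm\frac14,1)$ to the points $(y,r)=(\pm\frac13,-2)$, with matching signs.

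The disk $\{y=0\}$ splits $B_0\cup B_\al$ into two balls. Each contains one half of the square $P=B_0\cap B_\be$ and one unknotted tail starting on that half. So $B_0\cup B_\al$ with the tails is a collar $(P,\{z,w\})\times[0,1]$. Hence $(B,R)$ is diffeomorphic to $(B_\be,R_0)$, and $R$ is rational.

It remains to check that $O_q\cup R$ is made of the two unknotted arcs defined by the diagram.
\begin{enumerate}[(i)]
\item Cut $V_\al$ along $F_\al=\{y=0\}$ to get a solid cylinder with height $y\in[0,1]$. The arc in it runs along one tail, along $a$, and back along the other tail. The height increases strictly from $\frac14$ to $\frac34$, so this arc is unknotted.
\item Cut $V_\be$ along $F_\be$. The result is a row of three balls glued along disks: one half of $B_\be$, the cylinder $\{\frac13\le x\le\frac23\}$, and the other half of $B_\be$. The arc passes through them in turn and is unknotted in each, so it is unknotted.\qedhere
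\end{enumerate}
\end{proof}

\begin{proof}[Proof of the sufficient part of Theorem \ref{main}]
Suppose $l\in\{2,p\}$ and $qq'\equiv1\pmod p$, and take $R$ from Proposition \ref{hopf}. The orientation-preserving diffeomorphism $\bar\sigma$ carries $O_q\cup R$ to $O_{q'}\cup\sigma(R)$, which is isotopic to $O_{q'}\cup R$ by Lemma \ref{flip}. Hence $C(p,q,l,u,v)$ is equivalent to $C(p,q',l,u,v)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Brody}
E.~J. Brody, \emph{The topological classification of the lens spaces}, Ann. of Math. (2) \textbf{71} (1960), 163--184.

\bibitem{CM}
S.~Cho and D.~McCullough, \emph{The tree of knot tunnels}, Geom. Topol. \textbf{13} (2009), 769--815.

\bibitem{Conway}
J.~H. Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, in Computational Problems in Abstract Algebra, Pergamon, Oxford, 1970, 329--358.

\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

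\bibitem{Massuyeau}
G.~Massuyeau, \emph{An introduction to the abelian Reidemeister torsion of three-dimensional manifolds}, Ann. Math. Blaise Pascal \textbf{18} (2011), 61--140.

\bibitem{Reidemeister}
K.~Reidemeister, \emph{Homotopieringe und Linsenr\"aume}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1935), 102--109.

\bibitem{Turaev}
V.~Turaev, \emph{Torsions of 3-dimensional manifolds}, Progress in Mathematics 208, Birkh\"auser, Basel, 2002.

\bibitem{Ye}
F.~Ye, \emph{Constrained knots in lens spaces}, Algebr. Geom. Topol. \textbf{23} (2023), 1097--1166; arXiv:2007.04237.

\end{thebibliography}

\end{document}
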